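\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\def\E{\mathrm{E}}
\def\tr{\mathrm{tr}}
\def\T{^\intercal}
\def\tO{\widetilde O}
\def\eps{\varepsilon}

\title{\bf Full likelihood inference for stationary Gaussian random fields in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Composite likelihoods and covariance tapering give up statistical efficiency to avoid the cost of the Gaussian likelihood. We prove that, up to logarithmic factors in the cost, this sacrifice can be avoided for very general models with a nugget. For \emph{every} stationary covariance function with a fixed nugget and \emph{every} subset of a lattice with $N$ nodes, kriging and simulation take $N\,\mathrm{polylog}\,N$ operations. Nothing is assumed about smoothness, decay, the spectrum or the pattern of missing data. The same bound holds at irregular sites of bounded density if the covariance is uniformly analytic outside a ball. For arbitrary sites and covariances, the cost is that of matrix--vector multiplication, up to logarithms. The algorithm is a recursive Gauss--Seidel sweep that needs only a pairwise independent ordering of the sites, and so can preserve Toeplitz structure. We then show that polylogarithmically many random probes reproduce the whole log-likelihood ratio surface with small relative error, without mixing or identifiability conditions. Maximum likelihood estimates, likelihood ratio regions and posterior distributions can therefore be obtained from an objective function that is evaluated at the same cost.
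\end{abstract}

\section{Introduction}

Prediction from geostatistical data requires a covariance function, which is usually fitted within a parametric family. Let $Z=(Z(s_1),\dots,Z(s_n))\T$ be observations of a zero mean Gaussian random field on $\mathbb R^d$, with covariance matrix $\Sigma(\theta)$, $\theta\in\Theta\subset\mathbb R^p$. The benchmark for estimation is the log-likelihood
\begin{equation}\label{eq:lik}
l(\theta)=-\tfrac12\log|\Sigma(\theta)|-\tfrac12Z\T\Sigma(\theta)^{-1}Z ,
\end{equation}
whose evaluation by Cholesky factorization takes $O(n^3)$ operations.

Cheaper criteria include spectral approximations (Whittle, 1954), products of conditional densities (Vecchia, 1988) and tapering (Kaufman et al., 2008). Bevilacqua and Gaetan (2013) compared tapering with three likelihoods based on pairs. These cost $O(n^2)$ with all pairs and as little as $O(n)$ with a cut-off. They recommended pairs for large data sets, accepting a loss of efficiency that depends on the model. The question behind their comparison is whether any loss has to be accepted at such a cost.

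Fast factorizations answer this question for special covariances. Sch\"afer et al.\ (2021) proved nearly linear bounds for Green's functions of elliptic operators. Hierarchical methods (Minden et al., 2017) exploit the low rank of interactions between distant groups of sites. Oscillating or nonsmooth covariances need not have either structure.

A more general approach uses only products of $\Sigma$ with vectors. On an incomplete lattice with $N$ nodes, the fast Fourier transform (FFT) gives such a product in $O(N\log N)$ operations for any stationary model. Linear systems are then solved by conjugate gradients, and traces or missing values are simulated (Anitescu et al., 2012; Stein et al., 2013; Stroud et al., 2017). Related solvers handle irregular sites (Greengard et al., 2022). The obstacle is the number of iterations. Even with a fixed nugget the condition number of $\Sigma$ can be of order $n$, and the usual bound for conjugate gradients is then of order $N^{3/2}$. The nearly linear cost in Stein et al.\ (2013) accordingly assumes a bounded condition number. Difference filters achieve this for particular spectra (Stein et al., 2012). Low rank preconditioners remove large eigenvalues at a cost that grows with their number (Derezi\'nski et al., 2024). We know of no nearly linear bound covering all stationary models with a nugget and all patterns of missing data.

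Randomized coordinate descent is insensitive to the largest eigenvalue. Its rate depends on the ratio of the mean eigenvalue to the smallest one (Leventhal and Lewis, 2010; Lee and Sidford, 2013), which is at most the ratio of the sill to the nugget. However, $n$ coordinate steps cost $O(n^2)$, and independently drawn coordinates destroy the structure that the FFT needs.

In this paper we obtain the iteration count of coordinate descent together with the cost per iteration of the FFT, up to logarithms (Theorem~\ref{th:alg}). We then prove that this suffices for likelihood inference, although the determinant in \eqref{eq:lik} is never computed accurately (Theorem~\ref{th:stat}). Both results are non-asymptotic.

Section~\ref{sec:alg} describes the solver and Section~\ref{sec:lik} the likelihood. Section~\ref{sec:ex} treats the four covariance models of Bevilacqua and Gaetan (2013), and Section~\ref{sec:end} discusses limitations. The proofs are in Appendices A and B.

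\section{Solving covariance systems by recursive sweeps}\label{sec:alg}

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, $\|x\|_\Sigma^2=x\T\Sigma x$, and $\preceq$ for the positive semidefinite order. We assume $n\ge2$ and that numbers $0<a\le b$ are known with
\begin{equation}\label{eq:ab}
\Sigma\succeq aI,\qquad \max_i\Sigma_{ii}\le b .
\end{equation}
Put $\kappa=b/a$. With nugget $\tau^2$ and partial sill $\sigma^2$ we can take $\kappa=1+\sigma^2/\tau^2$, whatever the sites and the range. Note that $\kappa$ is not the condition number, which can be of order $n\kappa$.

Costs are counted in exact real arithmetic. Evaluating a covariance or an elementary function, or drawing a random variable, counts as one operation. The dimension $d$ is fixed. We consider three settings, each with a unit of work $W$.

\begin{itemize}
\item[S1:] \emph{Incomplete lattice.} The sites are distinct points of $\prod_{k=1}^d\{0,\dots,N_k-1\}$, and $\Sigma_{ij}=C(s_i-s_j)$ for an arbitrary stationary covariance $C$. Here $W=N=N_1\cdots N_d$.

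\item[S2:] \emph{Irregular sites.} The sites are distinct points of $\prod_{k=1}^d[0,N_k)$, with at most $\nu$ in each unit cell, and $\Sigma_{ij}=C(s_i-s_j)$. For some known $A,R\ge1$, the function $C$ is smooth on $\|h\|>R$ and satisfies there
\begin{equation}\label{eq:an}
|\partial^jC(h)/\partial h_k^j|\le bA^jj!,\qquad j\ge0,\quad k=1,\dots,d .
\end{equation}
No decay is required, and $C$ is arbitrary on $\|h\|\le R$. Again $W=N$.

\item[S3:] \emph{Arbitrary sites and covariance.} For every $\eta\in(0,1)$, each principal $k\times k$ submatrix of $\Sigma$ can be multiplied by a vector $v$, with error at most $\eta b\|v\|$, in $M(k)\,\mathrm{polylog}(n/\eta)$ operations. The ratio $M(k)/k\ge1$ is nondecreasing. Here $W=M(n)$. One can always take $M(k)=k^2$.
\end{itemize}

The symbol $\tO$ hides fixed powers of the logarithms of $W$, $\kappa$ and the accuracy parameters. In S2 it also hides a factor polynomial in $\nu$, $A$ and $R$.

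\begin{theorem}\label{th:alg}
Assume \eqref{eq:ab} and one of S1--S3. Let $f(x)$ be $x^{-1}$, $\log x$, $x^{1/2}$ or $x^{-1/2}$. Given $v\in\mathbb R^n$ and $\eps\in(0,1/2)$, a randomized algorithm returns $y$ with
\[
\|y-f(\Sigma/a)v\|\le\eps\|v\|
\]
in an expected number $\tO(\sqrt\kappa\,W)$ of operations. The error bound always holds; only the running time is random. In S1 with $f(x)=x^{-1}$, an unaccelerated version takes $O(\kappa N\log^3N\,\log(N\kappa/\eps))$ expected operations and $O(N)$ memory.
\end{theorem}

The basic iteration is as follows. Assign each site $i$ to a \emph{cell} $c(i)\in\{0,\dots,P-1\}$, where $P\ge2$ and cells may be empty. Let $\beta$ bound the largest eigenvalue of the principal submatrix of $\Sigma$ on each cell. Call a random permutation $\pi$ of the cells \emph{pairwise independent} if, for all $x\ne x'$, the pair $(\pi(x),\pi(x'))$ is uniform on the ordered pairs of distinct cells.

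Put $L=\lceil\log_2P\rceil$. Repeated halving of $u_*=\{0,\dots,2^L-1\}$ gives the dyadic intervals. For such an interval $u$, let $S_u=\{i:\pi(c(i))\in u\}$, and let $v_u$ be the vector $v$ with its entries outside $S_u$ set to zero. For $r$ supported on $S_u$, define $\mathrm{Sweep}(u,r)$ recursively:
\begin{enumerate}
\item If $u$ is a single point, return $r/\beta$.
\item Otherwise draw $u'$ and $u''$ independently and uniformly from the two halves of $u$. Compute
\[
x'=\mathrm{Sweep}(u',r_{u'}),\qquad x''=\mathrm{Sweep}\big(u'',(r-\Sigma x')_{u''}\big),
\]
with fresh random choices in each call, and return $x'+x''$.
\end{enumerate}
The same half may be drawn twice. This makes the mean of the sweep a symmetric matrix, on which the proof relies. Apart from its two recursive calls, step 2 needs one product with the principal submatrix on $S_u$. To solve $\Sigma x=v$ we start from $x=0$ and repeat
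\begin{equation}\label{eq:iter}
x^+=x+\tfrac12\,\mathrm{Sweep}(u_*,v-\Sigma x),
\end{equation}
drawing a new $\pi$ at each iteration.

\begin{prop}\label{pr:sweep}
Let $\Sigma\succeq aI$ be any symmetric matrix and let $\pi$ be pairwise independent. Then, for all $x$ and $v$,
\[
\E\|x^+-\Sigma^{-1}v\|_\Sigma^2\le\Big(1-\frac{a}{\beta(L+2)}\Big)\|x-\Sigma^{-1}v\|_\Sigma^2 .
\]
\end{prop}

Since pairwise independence is enough, we may take $P$ prime and $\pi(x)=\mu x+\mu'\bmod P$. Each dyadic interval then corresponds to an arithmetic progression of cells. A stationary covariance restricted to a progression is Toeplitz, so every product in the recursion is an FFT of the appropriate size.

Several ingredients have precedents. Random affine maps come from hashing (Carter and Wegman, 1979) and sparse Fourier transforms (Gilbert et al., 2005). Grouping sequential updates into dyadic convolutions is classical (Hairer et al., 1985). Pair inclusion probabilities control a single parallel step of coordinate descent (Qu and Richt\'arik, 2016). We also use interpolation to a grid (Phillips and White, 1997), acceleration through regularized problems (Frostig et al., 2015), and the reduction of matrix functions to shifted systems (Hale et al., 2008). What is new here is the sweep and its contraction bound.

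On a lattice with a nugget, one solve and one FFT give the kriging predictor at all $N$ nodes. Taking $f(x)=x^{1/2}$ on the complete lattice simulates the field, with no need for a positive circulant embedding. Kriging a simulated field yields a draw of all the kriging errors, and hence a conditional simulation.

The dependence on the cost of multiplication cannot be avoided. Indeed,
\[
\lambda v-\lambda^2(\Sigma+\lambda I)^{-1}v=\Sigma v-\Sigma^2(\Sigma+\lambda I)^{-1}v ,
\]
and the last term has norm at most $(nb)^2\|v\|/\lambda$. One accurate solve with a large nugget therefore gives an accurate product. Together with S3, this shows that for a given covariance function, over arbitrary sites and nuggets bounded below, solving and multiplying have the same complexity exponent.

\section{Likelihood inference based on random probes}\label{sec:lik}

Draw $U_1,\dots,U_m$ independently from $\mathcal N(0,I)$, independently of $Z$, and keep them fixed as $\theta$ varies. Define
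\begin{equation}\label{eq:lm}
l_m(\theta)=-\frac1{2m}\sum_{k=1}^mU_k\T\{\log\Sigma(\theta)\}U_k-\frac12Z\T\Sigma(\theta)^{-1}Z .
\end{equation}
This estimate of the log-determinant is well known (Hutchinson, 1990; Dong et al., 2017; Ubaru et al., 2017). Its error is typically of order $\sqrt{n/m}$, which seems to call for $m$ of order $n$. We show that far fewer probes suffice, because the error is almost the same at all parameter values that fit the data.

First consider the criterion of Bevilacqua and Gaetan (2013). Let $I_{ML}$ be the Fisher information. The Godambe information of \eqref{eq:lm} is $G_m=H_mJ_m^{-1}H_m$, where $H_m=-\E\nabla^2l_m$ and $J_m=\E[\nabla l_m\nabla l_m\T]$, with expectations over both $Z$ and the probes.

\begin{prop}\label{pr:god}
If $\Sigma(\theta)$ is positive definite and twice continuously differentiable and $I_{ML}$ is nonsingular, then $\E\nabla l_m=0$ and
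\[
G_m\succeq\frac m{m+1}I_{ML},\qquad\text{so that}\qquad ARE=\Big(\frac{|G_m|}{|I_{ML}|}\Big)^{1/p}\ge\frac m{m+1}.
\]
\end{prop}

Stein et al.\ (2013, equation 2.4) obtained the same factor for a symmetrized estimating equation. Such bounds are local, and say nothing about likelihoods that are multimodal, nonsmooth or flat in some direction. Our next result covers these cases. Its assumptions are:
\begin{itemize}
\item[C1:] $\Theta\subset[-1,1]^p$ is compact and $Z\sim\mathcal N(0,\Sigma(\theta_0))$ for some $\theta_0\in\Theta$;
\item[C2:] \eqref{eq:ab} holds for every $\theta\in\Theta$, with the same $a$ and $b$;
\item[C3:] $|\Sigma(\theta)_{ij}-\Sigma(\theta')_{ij}|\le a\Gamma\|\theta-\theta'\|_\infty$ for some $\Gamma\ge1$ and all $i,j,\theta,\theta'$.
\end{itemize}
Only $\log\Gamma$ enters the cost, so $\Gamma$ may grow like any power of $n$. Let $\hat\theta$ maximize $l$ and put $\Lambda(\theta)=l(\hat\theta)-l(\theta)$.

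\begin{theorem}\label{th:stat}
Assume C1--C3. Let $\eps,\alpha\in(0,1/4]$, $t=p\log\{n\kappa\Gamma/(\eps\alpha)\}$ and $m\ge c\,t^3/\eps^2$, where $c$ is an absolute constant. With probability at least $1-\alpha$, the following holds for every function $\tilde l$ with $\sup_\Theta|\tilde l-l_m|\le\eps/4$. Writing $\tilde\Lambda=\sup_\Theta\tilde l-\tilde l$,
\begin{equation}\label{eq:main}
|\tilde\Lambda(\theta)-\Lambda(\theta)|\le\eps\{1+\Lambda(\theta)\}\qquad\text{for all }\theta\in\Theta .
\end{equation}
If one of S1--S3 holds uniformly in $\theta$ and $m=\lceil c\,t^3/\eps^2\rceil$, each value of such a function $\tilde l$ can be computed in $\tO(t^3\eps^{-2}\sqrt\kappa\,W)$ expected operations.
\end{theorem}

\begin{cor}\label{co:inf}
On the event in Theorem~\ref{th:stat}:
\begin{enumerate}
\item[(a)] If $\tilde\Lambda(\tilde\theta)\le\eps$, then $l(\tilde\theta)\ge l(\hat\theta)-3\eps$.
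\item[(b)] For all $x$, $\{\Lambda\le\frac{x-\eps}{1+\eps}\}\subset\{\tilde\Lambda\le x\}\subset\{\Lambda\le\frac{x+\eps}{1-\eps}\}$.
\item[(c)] If $\Theta=[-1,1]^p$, $\tilde l$ is measurable and the prior density is at least $\pi_0>0$, the posteriors based on $l$ and $\tilde l$ are within $O(\eps\{t+\log(1/\pi_0)\})$ in total variation.
\end{enumerate}
\end{cor}

Take $p$ and $\kappa$ fixed, $\Gamma$ polynomial in $n$, $\alpha=1/n$ and $\eps=(\log n)^{-2}$. An evaluation then costs $\tO(W)$, and $l(\tilde\theta)=l(\hat\theta)-o_p(1)$. Thus every limit theorem valid for approximate maximizers of the exact likelihood applies to $\tilde\theta$, under increasing-domain, fixed-domain or mixed asymptotics. Likewise $2\tilde\Lambda(\theta_0)$ has whatever limit law $2\Lambda(\theta_0)$ has. No sandwich correction is needed, whereas the variability matrix of a pairwise likelihood can cost $O(n^4)$.

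So far we have counted the cost per evaluation. When the exact likelihood is roughly quadratic, global maximization is cheap as well. Let $\|\theta\|_*=\max_jr_j|\theta_j|$, where the known rates $r_j\ge1$ may differ between coordinates.

\begin{cor}\label{co:opt}
Let $\Theta=[-1,1]^p$. On the event in Theorem~\ref{th:stat}, suppose that for a known $B\ge1$,
\begin{equation}\label{eq:quad}
B^{-1}\|\theta-\hat\theta\|_*^2-B\le\Lambda(\theta)\le B\|\theta-\hat\theta\|_*^2,\qquad\theta\in\Theta .
\end{equation}
Then $(B/\eps)^{O(p)}\log(2\max_jr_j)$ evaluations of $\tilde l$ yield $\tilde\theta$ with $l(\tilde\theta)\ge l(\hat\theta)-5\eps$.
\end{cor}

Appendix B gives a regularity condition under which \eqref{eq:quad} holds with $r_j=\sqrt n$ and $B=O(\log n)$. The entire estimation then costs $\tO(W)$.

\section{Theoretical examples}\label{sec:ex}

Bevilacqua and Gaetan (2013) sampled from a perturbed planar grid. With the grid spacing as unit, their design has $\nu=1$ and $N=O(n)$. Independent sites with a bounded density on a cube give, after rescaling, $N=O(n)$ and $\nu=O(\log n)$ with high probability. We add a fixed nugget to each of their four models and check \eqref{eq:an}, measuring the range $\phi$ in cell units.

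\begin{enumerate}
\item The exponential and Cauchy covariances have the form $C(h)=\int e^{-x\|h\|^2}F(dx)$ for $h\ne0$, with $F$ a positive measure. So do all Mat\'ern covariances. For $\|h\|\ge1$ and complex $|\zeta|\le1/4$, the number $\|h\|^2+2\zeta h_k+\zeta^2$ has positive real part. Hence $C$ extends analytically in $h_k$ with modulus at most $b$. Cauchy's estimate gives \eqref{eq:an} with $A=4$ and $R=1$, for every range.

\item The spherical covariance vanishes for $\|h\|\ge\phi$. We can take $A=1$ and $R=\max(1,\phi)$, as for any compactly supported model.

\item The wave covariance $\sigma^2\sin(\Omega\|h\|)/(\Omega\|h\|)$, $\Omega=20.371/\phi$, has its spectral measure in the ball of radius $\Omega$. Differentiating the spectral representation gives \eqref{eq:an} with $A=\max(1,\Omega)$ and $R=1$. This covariance is not integrable, and in the plane its spectral density is unbounded along a circle. Neither fact affects our bounds.
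\end{enumerate}

On the increasing-domain design of that paper, with $\phi$ in a compact subset of $(0,\infty)$, all four models therefore admit a criterion with nearly linear cost and $ARE\ge0.99$: take $m=99$. The exponential, Cauchy and wave models are also covered under infill sampling, where $\phi$ grows in cell units. For the spherical model under infill, our bound is nearly linear on a lattice but not at irregular sites.

Setting S1 needs no verification. It includes long memory, singular spectra and nonseparable space--time models, observed through any mask. Setting S3 turns fast summation methods into solvers. For example, the exact summation of Langren\'e et al.\ (2025) for products of half-integer Mat\'ern covariances gives $W=\tO(n)$ at arbitrary sites. With no structure at all, $W=n^2$, the cost of the likelihood based on all pairs. In this last case the bound for linear systems is already in Lee and Sidford (2013), and our contribution is Theorem~\ref{th:stat}.

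\section{Concluding remarks}\label{sec:end}

When the sill is a bounded multiple of the nugget, full likelihood inference has the same complexity exponent per evaluation as multiplication by the covariance matrix. This exponent is one for every stationary field observed on a fixed fraction of a lattice, and it never exceeds two. In terms of exponents, the likelihood based on all pairs gains nothing in return for its loss of efficiency.

A nugget is only one way of ensuring \eqref{eq:ab}. For separated sites, a positive spectral density can play the same role (Bachoc and Furrer, 2016). For noise-free infill sampling, however, $\kappa$ grows with $n$ and our bound is no longer nearly linear. Theorem~\ref{th:stat} assumes a correctly specified model, while Theorem~\ref{th:alg} holds for any data. We have not optimized the logarithmic factors, analysed rounding errors or run timing experiments, and pairwise methods may remain faster at practical sample sizes.

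\section*{Appendix A}

\subsection*{Proof of Proposition \ref{pr:sweep}}

\emph{The mean of a sweep.} Fix $\pi$. Given its random choices the sweep is linear, say $\mathrm{Sweep}(u,r_u)=G_ur$. Put $T_u=I-\Sigma^{1/2}G_u\Sigma^{1/2}$.

If $u$ is a point, then $T_u=I-\beta^{-1}\Sigma^{1/2}\Pi_u\Sigma^{1/2}$, where $\Pi_ur=r_u$. The nonzero eigenvalues of $\Sigma^{1/2}\Pi_u\Sigma^{1/2}$ are those of $\Pi_u\Sigma\Pi_u$, so $0\preceq T_u\preceq I$.

Otherwise $G_u=G'+G''-G''\Sigma G'$, where $G'$ and $G''$ belong to the two recursive calls. Hence $T_u=T''T'$, with $T'$ and $T''$ independent and identically distributed. By induction, $\|T_u\|\le1$ for every realization.

Let $X_u=I-\E(T_u\mid\pi)$. If $u_0,u_1$ are the halves of $u$ and $\bar X=(X_{u_0}+X_{u_1})/2$, independence gives $I-X_u=(I-\bar X)^2$. By induction, $X_u$ is symmetric and $0\preceq X_u\preceq I$. Since $2x-x^2\ge2x/(1+x)$ on $[0,1]$,
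\begin{equation}\label{eq:rec}
X_u\succeq2\bar X(I+\bar X)^{-1}.
\end{equation}

\emph{A variational bound.} For $z$ supported on $S_u$, define
\[
Q_u(z)=\beta\|z\|^2+\frac12\sum_{w\subseteq u,\ |w|\ge2}z_w\T\Sigma z_w ,
\]
where the sum is over dyadic intervals. We claim that, for all such $z$ and all $y\in\mathbb R^n$,
\begin{equation}\label{eq:var}
y\T X_uy\ge2y\T\Sigma^{1/2}z-Q_u(z).
\end{equation}
If $u$ is a point, this is the inequality $\|(\Sigma^{1/2}y)_u-\beta z\|^2\ge0$.

Suppose that \eqref{eq:var} holds for $u_0$ and $u_1$. Put $g=\Sigma^{1/2}z$ and $Q'=Q_{u_0}(z_{u_0})+Q_{u_1}(z_{u_1})$, so that $Q_u(z)=Q'+\|g\|^2/2$. Adding the inequalities for the two halves gives
\[
2f\T\bar Xf\ge2f\T g-Q'\qquad\text{for all }f\in\mathbb R^n .
\]
Choose $f=(I+\bar X)^{-1}y$. Then $y\T\bar X(I+\bar X)^{-1}y=f\T\bar Xf+\|y-f\|^2$, and \eqref{eq:rec} yields
\begin{align*}
y\T X_uy&\ge2f\T\bar Xf+2\|y-f\|^2\\
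&\ge(2f\T g-Q')+\{2(y-f)\T g-\|g\|^2/2\}=2y\T g-Q_u(z).
\end{align*}
This proves \eqref{eq:var}.

\emph{Averaging over $\pi$.} Let $D$ keep the entries $\Sigma_{ij}$ with $c(i)=c(j)$ and be zero elsewhere. Then $D\preceq\beta I\preceq(\beta/a)\Sigma$. Two sites in the same cell always lie in the same dyadic interval. By pairwise independence, two sites in different cells lie in the same interval of length $2^k$ with a probability $q_k$ that does not depend on the pair. So for fixed $z$, using $\beta\ge a$,
\[
\E\sum_{|w|=2^k}z_w\T\Sigma z_w=q_k\,z\T\Sigma z+(1-q_k)\,z\T Dz\le\frac\beta a\,z\T\Sigma z .
\]
Summing over $k=1,\dots,L$ gives $\E Q_{u_*}(z)\le\omega\,z\T\Sigma z$ with $\omega=(\beta/a)(1+L/2)$. Now take $z=\Sigma^{-1/2}y/\omega$ in \eqref{eq:var}. This choice does not depend on $\pi$, so $y\T(\E X_{u_*})y\ge\|y\|^2/\omega$.

Finally let $y=\Sigma^{1/2}(x-\Sigma^{-1}v)$. The update \eqref{eq:iter} replaces $y$ by $y^+=(y+T_{u_*}y)/2$. Since $\|T_{u_*}\|\le1$,
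\[
\E\|y^+\|^2\le\tfrac12\|y\|^2+\tfrac12y\T(\E T_{u_*})y\le\Big(1-\frac1{2\omega}\Big)\|y\|^2 .\tag*{$\square$}
\]

\subsection*{Proof of Theorem \ref{th:alg}}

Rescale so that $a=1$. Then $I\preceq\Sigma\preceq n\kappa I$. Steps 1--4 solve $\Sigma x=v$ at cost $\tO(\kappa W)$. Step 5 replaces $\kappa$ by $\sqrt\kappa$, and Step 6 treats the other functions.

\emph{Step 1: stopping.} Stop \eqref{eq:iter} when $\|v-\Sigma x\|\le\eps\|v\|/2$, which certifies $\|x-\Sigma^{-1}v\|\le\eps\|v\|/2$. The squared residual is at most $n\kappa\|x-\Sigma^{-1}v\|_\Sigma^2$, and initially $\|\Sigma^{-1}v\|_\Sigma\le\|v\|$. By Proposition~\ref{pr:sweep} and Markov's inequality, the probability of not having stopped after $j$ iterations is at most
\[
4n\kappa\eps^{-2}\exp[-j/\{\beta(L+2)\}].
\]
The expected number of iterations is therefore $O(\beta L\log(n\kappa/\eps))$. Each sweep makes $2^{L-k}$ calls on intervals of length $2^k$, for $k=0,\dots,L$.

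\emph{Step 2: setting S1.} Let $m_1=1$, $m_{k+1}=(2N_k-1)m_k$, and $\iota(h)=\sum_km_kh_k$. By balanced mixed-radix expansion, $\iota$ maps the lags $\{h\in\mathbb Z^d:|h_k|<N_k\}$ bijectively onto $m_{d+1}$ consecutive integers. Find a prime $P\in[m_{d+1},2m_{d+1}]$ by sieving, so that $P=O(N)$. Distinct lags remain distinct modulo $P$. We can therefore tabulate a function $g$ on the residues by $g(\iota(h))=C(h)$, with $g=0$ elsewhere.

Take $c(i)=\iota(s_i)$. Each cell has at most one site, so $\beta=\kappa$. Let $\pi(x)=\mu x+\mu'\bmod P$, with $\mu\ne0$ and $\mu'$ independent and uniform. Exactly one such map sends a given pair of distinct residues to another, so $\pi$ is pairwise independent. Moreover,
\[
\Sigma_{ij}=g\big(\mu^{-1}\{\pi(c(i))-\pi(c(j))\}\big).
\]
Thus the submatrix on $S_u$ is a principal submatrix of the $|u|\times|u|$ Toeplitz matrix with entries $g(\mu^{-1}(j-j'))$, $j,j'\in u$. This larger matrix is used only for multiplication and need not be positive definite. Padding empty cells with zeros, a product costs $O(|u|\log|u|)$ by FFT, and a sweep costs $O(N\log^2N)$. The arrays held by the recursion have geometrically decreasing lengths, so the memory is $O(N)$. With Step 1, this proves the last sentence of the theorem.

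\emph{Step 3: setting S2.} Dilating space by $\lceil A\rceil$ multiplies $N$ by $\lceil A\rceil^d$ and $R$ by $\lceil A\rceil$, and lets us assume $A=1$. Write $s_i=x_i+y_i$ with $x_i\in\mathbb Z^d$ and $y_i\in[0,1)^d$. Call an integer lag $h$ \emph{far} if $\|h\|>R+\sqrt d$, and \emph{near} otherwise.

For a far lag, interpolate $(y,y')\mapsto C(h+y-y')$ on $[0,1]^{2d}$ using $q$ Chebyshev nodes in each variable. By \eqref{eq:an} and the Lagrange remainder, interpolation in one variable has error at most $2b4^{-q}$. Its norm as an operator on continuous functions is at most $1+\log q$. Telescoping over the variables bounds the total error by $4db(1+\log q)^{2d-1}4^{-q}$.

Let $z_1,\dots,z_{q^d}$ be the nodes in $[0,1]^d$, and let $w_i\in\mathbb R^{q^d}$ contain the Lagrange basis functions evaluated at $y_i$. Put $F(h)_{kk'}=C(h+z_k-z_{k'})$ for far lags and $F(h)=0$ for near lags. Define
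\[
\tilde\Sigma_{ij}=w_i\T F(x_i-x_j)w_j+\Sigma_{ij}\,1\{x_i-x_j\text{ is near}\}.
\]
This matrix is symmetric because $F(-h)=F(h)\T$. For some $q=O(\log(n\kappa/\eps))$ we have $\|\tilde\Sigma-\Sigma\|\le\eps/4$. Then $\tilde\Sigma\succeq I/2$ and $\|\tilde\Sigma^{-1}-\Sigma^{-1}\|\le\eps/2$, so it suffices to solve with $\tilde\Sigma$ to accuracy $\eps/2$. This changes only the constants in Step 1.

Use the cells $c(i)=\iota(x_i)$ and the permutation of Step 2. The blocks of $\tilde\Sigma$ and $\Sigma$ on a cell agree and have trace at most $\nu\kappa$, so we take $\beta=\nu\kappa$. To multiply a vector $v$ by the submatrix on $S_u$, sum $w_jv_j$ within each cell, perform $q^{2d}$ Toeplitz products of order $|u|$, and take inner products with the $w_i$. Then add the $O(|u|\nu^2R^d)$ near terms directly. A product costs $\tO(|u|)$, and a sweep costs $\tO(N)$.

\emph{Step 4: setting S3.} Put each site in its own cell, take $P=n$ and $\beta=\kappa$, and let $\pi$ be uniform. Since $M(|S_u|)\le|u|M(n)/n$, a sweep costs $O(LM(n))\,\mathrm{polylog}(n/\eta)$. It remains to show that $\eta=\{\eps/(n\kappa)\}^{c'}$ suffices for a large absolute constant $c'$.

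Let $x_0$ be the current iterate and $e=x_0-\Sigma^{-1}v$. When the recursion is unrolled, the sweep consists of $2^L\le2n$ updates
\[
x_{j+1}=x_j+\beta^{-1}(v-\Sigma x_j+\xi_j)_{u_j},
\]
where the $u_j$ are points, and it returns $x_{2^L}-x_0$. Here $\xi_j$ collects the errors of at most $L+1$ products. One is applied to $x_0$, and the others to differences of two of $x_0,\dots,x_j$.

Let $\bar x_j$ be the iterates with the same random choices and exact products, and put $\Delta_j=\max_{i\le j}\|x_i-\bar x_i\|_\Sigma$. The exact updates are nonexpansive in $\|\cdot\|_\Sigma$ and fix $\Sigma^{-1}v$. Hence $\|x_i\|\le\|v\|+\|e\|_\Sigma+\Delta_j$ for $i\le j$, and
\[
\Delta_{j+1}\le\Delta_j+2(L+1)\eta\kappa\sqrt{n\kappa}\,(\|v\|+\|e\|_\Sigma+\Delta_j).
\]
It follows that $\Delta_{2^L}\le\eta(n\kappa)^{O(1)}(\|v\|+\|e\|_\Sigma)$.

The computed residual differs from $-\Sigma e$ by at most $\eta\kappa(\|v\|+\|e\|)$. So if the stopping rule is met, then $\|e\|\le\eps\|v\|$. If it is not met, then $\|e\|_\Sigma\ge\eps\|v\|/(8\sqrt{n\kappa})$, and for large $c'$ we get $\Delta_{2^L}\le\|e\|_\Sigma/\{4\kappa(L+2)\}$. By Minkowski's inequality, until stopping the root mean square error still contracts by a factor $1-1/\{4\kappa(L+2)\}$. The bound on the expected number of iterations is unchanged.

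\emph{Step 5: acceleration.} Steps 1--4 apply to $K=\Sigma+\lambda I$ for any $\lambda\ge0$, with bounds $a'=1+\lambda$ and $b'=\kappa+\lambda$ in \eqref{eq:ab}. For $K+b'I$ the ratio of the bounds is at most 2. Put $\gamma=a'/b'\in[1/\kappa,1]$. The matrix
\[
Y=(1+\gamma)b'(K+b'I)^{-1}
\]
can therefore be applied at cost $\tO(W)$. It satisfies $0\preceq Y\preceq I$ and $K^{-1}=Y\{(1+\gamma)I-Y\}^{-1}/b'$. For $|y|\le1$, the Chebyshev polynomials $\mathcal T_j$ satisfy
\[
\frac1{1+\gamma-y}=\frac{1+2\sum_{j\ge1}\rho^j\mathcal T_j(y)}{\sqrt{2\gamma+\gamma^2}},\qquad \rho=\frac1{1+\gamma+\sqrt{2\gamma+\gamma^2}}\le\frac1{1+\sqrt\gamma}.
\]
So $O(\sqrt\kappa\log(\kappa/\eps))$ terms suffice. We compute $\mathcal T_j(Y)v$ by the three-term recurrence. An error made at one step is multiplied, $j$ steps later, by the Chebyshev polynomial of the second kind of degree $j$ in $Y$, which has norm at most $j+1$. It is thus enough to apply $Y$ with accuracy a fixed power of $\eps/\kappa$. Every shifted system is now solved at cost $\tO(\sqrt\kappa\,W)$.

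\emph{Step 6: matrix functions.} Put $\lambda_k=2^k-1$, and let $J$ be the least integer with $\lambda_J\ge2n\kappa$. The matrices $Y_k=2^k(\Sigma+\lambda_{k+1}I)^{-1}$ have norm at most $1/2$, and $I-Y_k=(\Sigma+\lambda_kI)(\Sigma+\lambda_{k+1}I)^{-1}$. Consequently,
\[
\Sigma=\lambda_J\,(I+\Sigma/\lambda_J)\prod_{k=0}^{J-1}(I-Y_k).
\]
The matrix factors commute, and each is within $1/2$ of $I$. Their logarithms and their powers $\pm1/2$ are given by Taylor series with terms of norm at most $2^{-j}$. We add the logarithms, or multiply the powers. Errors are amplified by at most $2^{O(J)}=(n\kappa)^{O(1)}$. Hence $O(\log^2(n\kappa/\eps))$ shifted solves and products with $\Sigma$ suffice, each with accuracy a fixed power of $\eps/(n\kappa)$. \hfill$\square$

\section*{Appendix B}

We use the exponential metric increasing property (Bhatia, 2003), and recall its short proof. For positive definite $K_0,K_1$, let $\delta(K_0,K_1)=\|\log(K_0^{-1/2}K_1K_0^{-1/2})\|_F$.

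\begin{lemma}\label{le:log}
Along a smooth curve $K(s)$ of positive definite matrices,
\[
\|(\log K)'\|_F^2\le\tr\{(K^{-1}K')^2\}.
\]
Consequently $\|\log K_1-\log K_0\|_F\le\delta(K_0,K_1)$. If $K_0,K_1\succeq aI$, then also $\|\log K_1-\log K_0\|_F\le\|K_1-K_0\|_F/a$.
\end{lemma}

\begin{proof}
In an orthonormal eigenbasis of $K$, with eigenvalues $\lambda_i$,
\[
[(\log K)']_{ij}=K'_{ij}\int_0^\infty\frac{dx}{(\lambda_i+x)(\lambda_j+x)} .
\]
By the Cauchy--Schwarz inequality the integral is at most $(\lambda_i\lambda_j)^{-1/2}$, which gives the first bound. For the second, integrate along $K_0^{1/2}(K_0^{-1/2}K_1K_0^{-1/2})^sK_0^{1/2}$, $0\le s\le1$, on which $\tr\{(K^{-1}K')^2\}=\delta(K_0,K_1)^2$. For the third, integrate along the line segment.
\end{proof}

\subsection*{Proof of Proposition \ref{pr:god}}

The function $l_m$ is quadratic in $Z$ and the probes, and its mean over the probes is $l$. Hence $\E\nabla l_m=0$ and $H_m=I_{ML}$. The difference $l_m-l$ does not involve $Z$. Let a prime denote differentiation in a direction $w\in\mathbb R^p$. By Lemma~\ref{le:log},
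\[
w\T(J_m-I_{ML})w=\frac{\|(\log\Sigma)'\|_F^2}{2m}\le\frac{\tr\{(\Sigma^{-1}\Sigma')^2\}}{2m}=\frac{w\T I_{ML}w}m .
\]
So $I_{ML}\preceq J_m\preceq(1+1/m)I_{ML}$, and the result follows. \hfill$\square$

\subsection*{Proof of Theorem \ref{th:stat}}

Put $\xi(\theta)=(l_m-l)(\theta)-(l_m-l)(\theta_0)$ and $\delta(\theta)=\delta(\Sigma(\theta_0),\Sigma(\theta))$. Let $\eta=\eps\alpha/(100n^2\kappa\Gamma)$, and choose an $\eta$-net $\Theta'\subset\Theta$ for $\|\cdot\|_\infty$ with at most $(3/\eta)^p$ points. Put $t'=\log(6|\Theta'|/\alpha)$, so that $1\le t'=O(t)$.

\emph{The probe error is bounded by $\delta$.} For real weights $w_i$ and independent $\chi^2_1$ variables $V_i$,
\[
\Pr\Big\{\Big|\sum_iw_i(V_i-1)\Big|>2\|w\|\sqrt{t'}+2\|w\|_\infty t'\Big\}\le2e^{-t'}.
\]
As in Laurent and Massart (2000, Lemma 1), this is Chernoff's bound applied to $\log\E e^{x(V_i-1)}\le x^2/(1-2|x|)$, $|x|<1/2$.

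The variable $\xi(\theta)$ has this form. Its weights are the eigenvalues of $\log\Sigma(\theta)-\log\Sigma(\theta_0)$ divided by $-2m$, each repeated $m$ times. By Lemma~\ref{le:log}, and since $m\ge t'$, with probability at least $1-2e^{-t'}$,
\begin{equation}\label{eq:probe}
|\xi(\theta)|\le2\delta(\theta)\sqrt{t'/m}.
\end{equation}

\emph{The distance $\delta$ is bounded by the likelihood ratio.} Let $e^{y_1},\dots,e^{y_n}$ be the eigenvalues of $\Sigma(\theta_0)^{-1}\Sigma(\theta)$, so that $\delta(\theta)^2=\sum_iy_i^2$. A Gaussian integral gives
\[
\E\,e^{\{l(\theta)-l(\theta_0)\}/2}=e^{-\psi(\theta)/2},\qquad\psi(\theta)=\sum_i\log\cosh(y_i/2).
\]
By Markov's inequality, with probability at least $1-e^{-t'}$,
\begin{equation}\label{eq:sep}
\psi(\theta)\le2t'+l(\theta_0)-l(\theta)\le2t'+\Lambda(\theta).
\end{equation}
The function $x\mapsto\log\cosh(\sqrt x/2)$ is concave and vanishes at zero, so it is subadditive. Therefore $\psi(\theta)\ge\log\cosh\{\delta(\theta)/2\}\ge\delta(\theta)/2-1$, and \eqref{eq:sep} implies $\delta(\theta)\le6t'\{1+\Lambda(\theta)\}$.

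By a union bound, \eqref{eq:probe} and \eqref{eq:sep} hold on all of $\Theta'$ with probability at least $1-\alpha/2$. For large enough $c$ we then have
\begin{equation}\label{eq:net}
|\xi(\theta)|\le12\,t'^{3/2}m^{-1/2}\{1+\Lambda(\theta)\}\le\frac\eps8\{1+\Lambda(\theta)\},\qquad\theta\in\Theta'.
\end{equation}

\emph{Extension to $\Theta$.} Let $V=n+m^{-1}\sum_k\|U_k\|^2+\|Z\|^2/a$. Its mean is at most $3n\kappa$, so $V\le6n\kappa/\alpha$ with probability at least $1-\alpha/2$. The event in the theorem is the intersection of this event with the preceding one.

Suppose $\|\theta-\theta'\|_\infty\le\eta$. By C2, C3 and Lemma~\ref{le:log},
\[
\|\log\Sigma(\theta)-\log\Sigma(\theta')\|\le n\Gamma\eta,\qquad\|\Sigma(\theta)^{-1}-\Sigma(\theta')^{-1}\|\le n\Gamma\eta/a .
\]
Hence
\begin{equation}\label{eq:lip}
\max\{|l(\theta)-l(\theta')|,\ |l_m(\theta)-l_m(\theta')|\}\le Vn\Gamma\eta/2\le0.03\,\eps .
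\end{equation}
Together with \eqref{eq:net}, this gives $|\xi|\le(\eps/4)(1+\Lambda)$ on $\Theta$.

Now put $\tilde\xi=\xi+\tilde l-l_m$, so that $|\tilde\xi|\le(\eps/2)(1+\Lambda)$. Since $\tilde l-l-\tilde\xi$ is constant,
\[
\tilde\Lambda(\theta)=\Lambda(\theta)-\tilde\xi(\theta)+\sup_\Theta(\tilde\xi-\Lambda).
\]
The supremum is at most $\eps/2$ and at least $\tilde\xi(\hat\theta)\ge-\eps/2$. This proves \eqref{eq:main}.

To compute $l_m(\theta)$ within $\eps/4$, write $\log\Sigma=\log(\Sigma/a)+(\log a)I$ and apply Theorem~\ref{th:alg} $m+1$ times with accuracy $\eps/(2V)$. The cost involves $V$ only through powers of $\log V$, whose means are polylogarithmic in $n\kappa$. \hfill$\square$

\subsection*{Proof of Corollary \ref{co:inf}}

Parts (a) and (b) are rearrangements of \eqref{eq:main}. For (c), let $\Pi$ be the prior, $z_0=\int e^{-\Lambda}d\Pi$ and $k=1+\log(1/z_0)$. Applying \eqref{eq:lip} near $\hat\theta$ gives $z_0\ge\pi_0\eta^p/e$, so $k=O(t+\log(1/\pi_0))$. We may assume $\eps k\le1$. By \eqref{eq:main}, the total variation distance is at most
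\[
\frac1{z_0}\int|e^{-\tilde\Lambda}-e^{-\Lambda}|\,d\Pi\le\frac{\eps e^\eps}{z_0}\int(1+\Lambda)e^{\eps\Lambda}e^{-\Lambda}\,d\Pi .
\]
The region $\Lambda\le4k$ contributes $O(\eps k)$. Outside it the integrand is $O(e^{-2k})$, while $1/z_0\le e^k$, so the rest contributes $O(\eps)$. \hfill$\square$

\subsection*{Proof of Corollary \ref{co:opt}}

All distances are measured in $\|\cdot\|_*$. Suppose that a finite grid in $\Theta$ has a point within $h$ of $\hat\theta$, and let $\theta'$ maximize $\tilde l$ on the grid. By \eqref{eq:main} and \eqref{eq:quad},
\[
(1-\eps)\Lambda(\theta')-\eps\le(1+\eps)Bh^2+\eps,\qquad\text{so}\qquad\Lambda(\theta')\le2Bh^2+3\eps .
\]
Suppose that we know a ball of radius $\rho\ge4B$ containing $\hat\theta$. Cover its intersection with $\Theta$ by a grid of $O(B)^p$ points with $h=\rho/(4B)$. The lower bound in \eqref{eq:quad} gives
\[
\|\theta'-\hat\theta\|_*^2\le\rho^2/8+2B^2\le\rho^2/4,
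\]
so the radius is halved. Start from the ball of radius $\max_jr_j$ about the origin and continue until $\rho<4B$. A final grid with $h=(\eps/B)^{1/2}$ has $(B/\eps)^{O(p)}$ points and gives $\Lambda(\theta')\le5\eps$. \hfill$\square$

\subsection*{A sufficient condition for \eqref{eq:quad}}

Let $n\to\infty$ with $t=O(\log n)$, and add the following assumption to C1--C3.
\begin{itemize}
\item[C4:] $\theta_0$ is a fixed interior point of $\Theta=[-1,1]^p$, and $\Sigma(\theta)$ is twice continuously differentiable. For constants $c_0,c_1>0$ independent of $n$, we have $\delta(\theta)^2\ge c_0n\|\theta-\theta_0\|^2$, and $\|\Sigma^{-1/2}(\partial\Sigma)\Sigma^{-1/2}\|\le c_1$ on $\Theta$ for every first or second partial derivative $\partial\Sigma$.
\end{itemize}
Then \eqref{eq:quad} holds with $r_j=\sqrt n$ and $B=O(\log n)$, with probability at least $1-\alpha-o(1)$.

Indeed, integrating the derivative bound shows that the $y_i$ are uniformly bounded. Hence $\psi(\theta)$ is at least a constant multiple of $\delta(\theta)^2$. By \eqref{eq:sep} and \eqref{eq:lip}, for some $c_2>0$,
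\[
\Lambda(\theta)\ge c_2n\|\theta-\theta_0\|^2-O(t),\qquad\theta\in\Theta .
\]
At $\theta=\hat\theta$ this gives $n\|\hat\theta-\theta_0\|^2=O(t)$. The lower bound in \eqref{eq:quad} follows, and $\hat\theta$ is interior for large $n$. The second derivatives of $l$ are bounded on $\Theta$ by a constant multiple of $n+Z\T\Sigma(\theta_0)^{-1}Z$, which is at most $3n$ with probability tending to one. Taylor's formula at $\hat\theta$ gives the upper bound.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\small
\item Anitescu, M., Chen, J. and Wang, L. (2012). A matrix-free approach for solving the parametric Gaussian process maximum likelihood problem. \emph{SIAM J. Sci. Comput.} 34, A240--A262.
\item Bachoc, F. and Furrer, R. (2016). On the smallest eigenvalues of covariance matrices of multivariate spatial processes. \emph{Stat} 5, 102--107.
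\item Bevilacqua, M. and Gaetan, C. (2013). Comparing composite likelihood methods based on pairs for spatial Gaussian random fields. arXiv:1305.5594.
\item Bhatia, R. (2003). On the exponential metric increasing property. \emph{Linear Algebra Appl.} 375, 211--220.
\item Carter, J. L. and Wegman, M. N. (1979). Universal classes of hash functions. \emph{J. Comput. System Sci.} 18, 143--154.
\item Derezi\'nski, M., Musco, C. and Yang, J. (2024). Faster linear systems and matrix norm approximation via multi-level sketched preconditioning. arXiv:2405.05865.
\item Dong, K., Eriksson, D., Nickisch, H., Bindel, D. and Wilson, A. G. (2017). Scalable log determinants for Gaussian process kernel learning. arXiv:1711.03481.
\item Frostig, R., Ge, R., Kakade, S. and Sidford, A. (2015). Un-regularizing: approximate proximal point and faster stochastic algorithms for empirical risk minimization. \emph{Proc. ICML}.
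\item Gilbert, A. C., Muthukrishnan, S. and Strauss, M. (2005). Improved time bounds for near-optimal sparse Fourier representations. \emph{Proc. SPIE Wavelets XI}.
\item Greengard, P., Rachh, M. and Barnett, A. (2022). Equispaced Fourier representations for efficient Gaussian process regression from a billion data points. arXiv:2210.10210.
\item Hairer, E., Lubich, C. and Schlichte, M. (1985). Fast numerical solution of nonlinear Volterra convolution equations. \emph{SIAM J. Sci. Statist. Comput.} 6, 532--541.
\item Hale, N., Higham, N. J. and Trefethen, L. N. (2008). Computing $A^\alpha$, $\log(A)$, and related matrix functions by contour integrals. \emph{SIAM J. Numer. Anal.} 46, 2505--2523.
\item Hutchinson, M. F. (1990). A stochastic estimator of the trace of the influence matrix for Laplacian smoothing splines. \emph{Comm. Statist. Simulation Comput.} 19, 433--450.
\item Kaufman, C. G., Schervish, M. J. and Nychka, D. W. (2008). Covariance tapering for likelihood-based estimation in large spatial data sets. \emph{J. Amer. Statist. Assoc.} 103, 1545--1555.
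\item Langren\'e, N., Warin, X. and Gruet, P. (2025). Fast Gaussian process inference by exact Mat\'ern kernel decomposition. arXiv:2508.01864.
\item Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28, 1302--1338.
\item Lee, Y. T. and Sidford, A. (2013). Efficient accelerated coordinate descent methods and faster algorithms for solving linear systems. \emph{Proc. FOCS}.
\item Leventhal, D. and Lewis, A. S. (2010). Randomized methods for linear constraints: convergence rates and conditioning. \emph{Math. Oper. Res.} 35, 641--654.
\item Minden, V., Damle, A., Ho, K. L. and Ying, L. (2017). Fast spatial Gaussian process maximum likelihood estimation via skeletonization factorizations. \emph{Multiscale Model. Simul.} 15, 1584--1611.
\item Phillips, J. R. and White, J. K. (1997). A precorrected-FFT method for electrostatic analysis of complicated 3-D structures. \emph{IEEE Trans. Comput.-Aided Design} 16, 1059--1072.
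\item Qu, Z. and Richt\'arik, P. (2016). Coordinate descent with arbitrary sampling II: expected separable overapproximation. \emph{Optim. Methods Softw.} 31, 858--884.
\item Sch\"afer, F., Katzfuss, M. and Owhadi, H. (2021). Sparse Cholesky factorization by Kullback--Leibler minimization. \emph{SIAM J. Sci. Comput.} 43, A2019--A2046.
\item Stein, M. L., Chen, J. and Anitescu, M. (2012). Difference filter preconditioning for large covariance matrices. \emph{SIAM J. Matrix Anal. Appl.} 33, 52--72.
\item Stein, M. L., Chen, J. and Anitescu, M. (2013). Stochastic approximation of score functions for Gaussian processes. \emph{Ann. Appl. Statist.} 7, 1162--1191.
\item Stroud, J. R., Stein, M. L. and Lysen, S. (2017). Bayesian and maximum likelihood estimation for Gaussian processes on an incomplete lattice. \emph{J. Comput. Graph. Statist.} 26, 108--120.
\item Ubaru, S., Chen, J. and Saad, Y. (2017). Fast estimation of $\tr(f(A))$ via stochastic Lanczos quadrature. \emph{SIAM J. Matrix Anal. Appl.} 38, 1075--1099.
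\item Vecchia, A. V. (1988). Estimation and model identification for continuous spatial processes. \emph{J. Roy. Statist. Soc. B} 50, 297--312.
\item Whittle, P. (1954). On stationary processes in the plane. \emph{Biometrika} 41, 434--449.
\end{list}

\end{document}
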